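\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\bV}{\mathbf V}
\newcommand{\cE}{\mathcal E}
\newcommand{\sfL}{\mathsf L}
\newcommand{\sfU}{\mathsf U}
\newcommand{\sfk}{\mathsf k}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Imag}{Im}

\title[Sharp tails for random Dyson series]{Sharp tail bounds for the Dyson series of random Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the operator norm of every term in the Dyson series of a random Schr\"odinger equation on $\Z^d$ or $\R^d$, $d\ge2$. The bounds remove the logarithmic losses in a theorem of Black, Drogin and Hern\'andez and give much stronger tails when $d\ge3$. For Gaussian potentials and $d\ne4$ the first term already attains them, up to constants, as a function of time, failure probability and the size of the support of the potential. For $d=4$ a logarithmic gap remains in the far tail. As consequences, for $d\ge3$ the evolution stays close to the free one up to a constant multiple of the kinetic time $\lambda^{-2}$, and the series can be truncated in mean square up to times of order $\lambda^{-3}$ for $d=3$ and $\lambda^{-4}$ for $d\ge5$.
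\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation
\[
i\partial_t\psi=H_0\psi+\lambda V\psi,
\]
where $H_0$ is the Laplacian on $\Z^d$ or $\R^d$, $V$ is a random potential supported in a ball of radius about $R$, and $\lambda$ is small. Black, Drogin and Hern\'andez \cite{BDH1} showed that the terms $T_j(t)$ of its Dyson series exhibit square-root cancellation in operator norm. For $K>\sqrt{\log R}$, with probability at least $1-2e^{-cK^2}$,
\begin{equation}\label{eq:BDH}
\|T_j(t)\|\le\big(K^2\sigma_d(t)/j\big)^{j/2}\qquad\text{for all }t>0,\ j\ge1,
\end{equation}
where $\sigma_d(t)=t\log(2+t)$ for $d\ge3$ and $\sigma_2(t)=t\log^2(2+t)$. They note that this should not be sharp, and that it does not control the truncation error of the series in mean square. We improve it in three ways.
\begin{itemize}
\item We remove the losses in the typical size. For $d\ge3$ and a fixed $j$ we get $\|T_j(t)\|\lesssim t^{j/2}$ once $t$ exceeds a power of $\log R$.
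\item We find the size of the fluctuations. For $d=3$, for example, $K$ multiplies $t^{1/4}$ rather than $t^{1/2}$, and this exponent is optimal.
\item We truncate the series in mean square far beyond the kinetic time.
\end{itemize}

\subsection{Model and main results}
The model is the time-independent one of \cite{BDH1}. Let $d\ge2$, $R\ge2$ and
\[
H=H_0+\lambda V,\qquad V=\sum_{n\in\Z^d,\ |n|\le R}g_nV_n .
\]
On $\Z^d$, $(H_0u)(n)=\sum_{|n'-n|=1}u(n')$ and $V_n$ is the indicator of $\{n\}$. On $\R^d$, $H_0=-\frac12\Delta$ and $V_n=V_0(\cdot-n)$, with $V_0$ real, bounded and supported in the unit ball. The $g_n$ are independent and real. They are either all standard Gaussian, or all centered with $|g_n|\le1$. With $V(r)=e^{irH_0}Ve^{-irH_0}$ and $T_0=1$,
\[
e^{-itH}=\sum_{j\ge0}(-i\lambda)^je^{-itH_0}T_j(t),\qquad
T_j(t)=\int_{0\le r_1\le\dots\le r_j\le t}V(r_j)\cdots V(r_1)\,d\vec r .
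\]
Put $\omega_K(\tau)=K\tau$ for $\tau<2$. For $\tau\ge2$ put $\omega_K(\tau)=\rho_d(\tau)+Ks_d(\tau)$, where
\[
\begin{array}{c|cccc}
 & d=2&d=3&d=4&d\ge5\\ \hline
\rho_d(\tau)&\sqrt{\tau\log\tau}&\sqrt\tau&\sqrt\tau&\sqrt\tau\\
s_d(\tau)&\tau^{1/2}&\tau^{1/4}&\log^5\tau&1
\end{array}
\]

\begin{theorem}\label{thm:main}
There is a constant $C$, depending only on $d$ and $\|V_0\|_{L^\infty}$, such that for every $K\ge\sqrt{\log R}$,
\begin{equation}\label{eq:main}
\Prob\Big(\|T_j(t)\|\le\big(C\omega_K(t/j)\big)^j\text{ for all }t>0,\ j\ge1\Big)\ge1-e^{-K^2}.
\end{equation}
\end{theorem}

This contains \eqref{eq:BDH}, up to the constant. The function $\omega_K$ cannot be lowered when $d\ne4$.

\begin{theorem}\label{thm:lower}
Let the $g_n$ be Gaussian. On $\R^d$ assume that $V_0\ge0$ and $V_0\not\equiv0$. If $d=4$, replace $s_4$ by $1$. Then for $R\ge C$, $2\le t\le\sqrt R$ and $K\ge\sqrt{\log R}$,
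\[
\E\|T_1(t)\|\ge c\,\omega_{\sqrt{\log R}}(t),\qquad
\Prob\big(\|T_1(t)\|\ge c\,\omega_K(t)\big)\ge e^{-K^2}.
\]
\end{theorem}

For $d=4$ the two theorems match when $K\le\sqrt t/\log^5t$, and otherwise differ by at most a factor $\log^5t$. We have not closed this gap. We also do not prove a separate lower bound for each $j\ge2$, and we do not treat the time-periodic potentials of \cite{BDH1}.

\begin{corollary}\label{cor:free}
On the event in \eqref{eq:main}, for all $t,\delta>0$, $E\in\R$ and Schwartz functions $\phi$,
\[
\|e^{-itH}-e^{-itH_0}\|\le C\lambda\,\omega_K(t),\qquad
\big\|\phi\big(\tfrac{H-E}\delta\big)-\phi\big(\tfrac{H_0-E}\delta\big)\big\|\le C_\phi\lambda\,\omega_K(1/\delta).
\]
\end{corollary}

For $d\ge3$ and small $\lambda$ let $K_\lambda=1/(\lambda s_d(\lambda^{-2}))$. Thus $K_\lambda^2=\lambda^{-1}$ for $d=3$ and $K_\lambda^2=\lambda^{-2}$ for $d\ge5$. If $\log R\le K_\lambda^2$ and $d\neq4$, then with probability at least $1-e^{-K_\lambda^2}$ the second difference is small for $\delta$ a large constant times $\lambda^2$ when $d=3$; for $d\ge4$ the same holds with $K$ a small multiple of $K_\lambda$, provided $\log R\le K^2$. In this sense approximate eigenfunctions are localized in frequency at the scale $\lambda^2$, with no logarithmic correction. The first difference is then small up to a small constant times $\lambda^{-2}$.

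\begin{corollary}\label{cor:trunc}
Let $d\ge3$, let $\lambda$ be small and $R\ge\lambda^{-1}$. If $M$ is an integer with $C(\lambda^2t+\log R)\le M\le cK_\lambda^2$, then
\[
\E\Big\|e^{-itH}-\sum_{j=0}^M(-i\lambda)^je^{-itH_0}T_j(t)\Big\|^2\le e^{-M}.
\]
\end{corollary}

This allows $t\le c\lambda^{-3}$ for $d=3$, $t\le c\lambda^{-4}|\log\lambda|^{-10}$ for $d=4$, and $t\le c\lambda^{-4}$ for $d\ge5$.

\subsection{Overview of the proof}
By a Laplace transform, $T_j(t)$ is controlled by the Born term $G(VG)^j$, where $G=(H_0-E-i/\tau)^{-1}$ and $\tau\approx t/j$. We decompose $G$ dyadically in the distance of $H_0$ from $E$. The proof then has four parts.

First, we bound the compression of $V$ to an energy window without a logarithmic loss. The tools are the following inequalities. For a finite series $X=\sum\gamma_nA_n$, with independent standard Gaussians $\gamma_n$ and Hilbert--Schmidt operators $A_n$, put $\|X\|_{(q)}=(\E\|X\|^q)^{1/q}$ and
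\begin{gather*}
\sigma(X)^2=\max\big(\|\textstyle\sum A_nA_n^*\|,\|\sum A_n^*A_n\|\big),\qquad
v(X)^2=\displaystyle\sup_{\|B\|_\HS\le1}\textstyle\sum|\tr A_nB|^2,\\
\sigma_*(X)^2=\sup_{\|u\|=\|u'\|=1}\textstyle\sum|\langle u',A_nu\rangle|^2 .
\end{gather*}

\begin{theorem}\label{thm:RMT}
Let $q\ge2$.
\begin{enumerate}
\item[(a)] If $a\ge\sigma(X)$, then $\|X\|_{(q)}\lesssim a\big(q+\log(2+a^{-2}\E\|X\|_\HS^2)\big)^{1/2}$.
\item[(b)] $\|X\|_{(q)}\le\E\|X\|+C\sqrt q\,\sigma_*(X)$.
\item[(c)] If the $A_n$ are $N\times N$ matrices, then $\|X\|_{(q)}\lesssim\sigma(X)+(q+\log N)^{3/2}v(X)$.
\end{enumerate}
\end{theorem}

Part (a) follows from the noncommutative Khintchine inequality $\E\tr X^{2m}\le(2m)^m\tr(\E X^2)^m$, applied to the self-adjoint dilation of $X$ \cite[\S9.8]{Pis}. Part (b) is Gaussian concentration. Part (c) follows from (b), the bound $\sigma_*\le v$, and the theorem of Bandeira, Boedihardjo and van Handel \cite[Corollary 2.2 and Lemma 2.5]{BBvH} that $\E\|X\|\le2\sigma+C(\sigma v)^{1/2}(\log N)^{3/4}$. It does not help directly, since for a compressed potential $v$ can be as large as $\sigma$. We first split off the part of $V$ responsible for this.

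Second, we pass to $G(VG)^j$. Bounds on single factors of $V$ lose a logarithm wherever the dyadic scale has a local maximum. One additional estimate, for $VGV$, removes this loss for all $j$.

Third, Gaussian isoperimetry writes $V$ on a cube as a typical potential plus one of $\ell^2$ norm $O(K)$. The latter costs $Ks_d(\tau)$ per factor, by $L^{4/3}\to L^4$ resolvent bounds.

Finally, we allow complex couplings. This lets us glue cubes together, gives the dependence on $j$, and reduces bounded $g_n$ to Lipschitz functions of Gaussians.

\subsection{Related work}
The closest result is \eqref{eq:BDH}. Its consequences for the propagator are used in \cite{BDH2} and \cite{Her} to prove quantum diffusion, and carry logarithmic losses there. Compressions of a random potential to an energy shell were estimated by Schlag, Shubin and Wolff \cite{SSW} and by Bourgain \cite{Bou}, and recently in an abstract setting by Cuenin, Merz and Stefanescu \cite{CMS}. These bounds lose logarithms or small powers. Diagrammatic methods \cite{ESY} truncate a renormalized expansion beyond the kinetic time for fixed initial data, rather than in operator norm.

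Several of our devices come from elsewhere. A bound of the shape $\sigma+\sigma_*\sqrt{\log N}$ was proved for matrices with independent entries in \cite{BvH}, and \cite{BBvH} builds on work of Tropp \cite{Tro}. That two levels of an expansion control all the others is the principle behind rough paths \cite{Lyo} and paracontrolled calculus \cite{GIP}. Isoperimetry is used in that setting much as we use it; see \cite{CLL}. The perturbation argument in Section~\ref{sec:Tj} is a form of Kato's smoothing method \cite{Kat}. Lattice resolvent bounds via Bessel functions appear in \cite{KM}. Sharper free estimates than ours for $d\ge4$ are in \cite{Che}, where the endpoint relevant to $d=4$ also carries a logarithm.

\subsection*{Outline of the paper}
Section~\ref{sec:free} collects the free estimates. Section~\ref{sec:windows} bounds $V$ and $VGV$ on energy windows, and Section~\ref{sec:Tj} deduces bounds on $T_j$ for a potential in a cube. Theorems~\ref{thm:main} and~\ref{thm:lower} are proved in Sections~\ref{sec:global} and~\ref{sec:lower}, and the corollaries in Section~\ref{sec:cor}. The appendix treats energies near the van Hove singularity of $\Z^2$.

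\subsection*{Notation and conventions}
\begin{itemize}
\item Constants $C,c$, and those implicit in $\lesssim$, depend only on $d$ and $V_0$.
\item $\|\cdot\|$ is the $L^2$ norm or the operator norm on $L^2$. We write $\|u\|_q$ for the $\ell^q$ norm of the $L^2$ norms of $u$ on the cells $n+[0,1)^d$, and $\|\cdot\|_{q\to q'}$ for the corresponding operator norms. Convolution with an integrable kernel is bounded in these norms.
\item $\chi_n$ is the indicator of $\{n\}$ on $\Z^d$, and of the unit ball about $n$ on $\R^d$. The symbol of $H_0$ is $\cE(\xi)$, and $\Pi_J=1_J(H_0)$.
\item Up to constants, $\omega_K$ is nondecreasing, and $\omega_K(xt)\lesssim(1+x)\omega_K(t)$.
\end{itemize}

\section{Bounds for the free resolvent}\label{sec:free}

\begin{lemma}\label{lem:free}
Let $0<\delta\le\frac12$, $E\in\R$ and $G=(H_0-E-i\delta)^{-1}$.
\begin{itemize}
\item $\|G\|_{1\to\infty}\lesssim1$ for $d\ge3$, and $\|G\|_{1\to\infty}\lesssim|\log\delta|$ for $d=2$.
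\item $\|G\|_{4/3\to4}\lesssim s_d(1/\delta)$. For $d=4$ one has $\|G\|_{4/3\to4}\lesssim|\log\delta|^{3/2}$.
\item $\|G\|_{15/11\to15/4}\lesssim1$ for $d\ge5$.
\end{itemize}
If $J$ has center $E$ and length $\delta$, $q\ge2$ and $1/q+1/q'=1$, then $\|\Pi_J\|_{2\to q}^2\lesssim\delta\|G\|_{q'\to q}$.
\end{lemma}

\begin{proof}
Write $G=i\int_0^\infty e^{(iE-\delta)r}e^{-irH_0}dr$. The range $r\le1$ is bounded on $L^2$. For dyadic $T\ge1$, the range $T\le r\le2T$ has $2\to2$ norm at most $Te^{-\delta T}$. We claim that its $1\to\infty$ norm is $\lesssim a(T)e^{-\delta T}$, where
\[
a(T)=T^{1-d/2}\ \ (d\le3),\qquad T^{-1}\log 2T\ \ (d=4),\qquad T^{-4/3}\ \ (d\ge5).
\]
On $\R^d$ this follows from the bound $Cr^{-d/2}$ on the kernel. On $\Z^d$ the kernel has modulus $\prod_i|\mathcal J_{n_i}(2r)|$. The Bessel functions satisfy
\[
|\mathcal J_n(x)|\lesssim x^{-1/4}\big(x^{1/3}+\big|x-|n|\big|\big)^{-1/4}\qquad(x\ge1),
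\]
see \cite{Lan,Kra}. By H\"older's inequality the integral of the kernel over $[T,2T]$ is $\lesssim T^{-d/4}\int_0^{4T}(T^{1/3}+y)^{-d/4}dy\lesssim a(T)$.

Interpolation gives the $q'\to q$ bound $T^{2/q}a(T)^{1-2/q}e^{-\delta T}$, and we sum over $T$. The last assertion follows from $\Pi_J\le2\delta\Imag G$.
\end{proof}

For an interval $J$ put $\Lambda_J=1$ on $\Z^d$, and $\Lambda_J=1+\max(\sup J,0)$ on $\R^d$.

\begin{lemma}\label{lem:dos}
If $J$ has length $\delta$, then
\begin{equation}\label{eq:dos}
\|\chi_n\Pi_J\|^2\lesssim\theta\,\delta\Lambda_J^{-1/2},\qquad\|\chi_n\Pi_J\|_\HS^2\lesssim\theta\,\delta\Lambda_J^{d/2}.
\end{equation}
Here $\theta=\log(2+1/\delta)$ on $\Z^2$ when $J$ meets $[-\frac12,\frac12]$, and $\theta=1$ otherwise.
\end{lemma}

\begin{proof}
The squared Hilbert--Schmidt norm is a constant times $|\{\cE\in J\}|$. This gives the second bound on $\R^d$. On $\Z^d$ the two norms agree, and we use Lemma~\ref{lem:free} with $q=\infty$, or the boundedness of the density of states of $\Z^2$ away from $0$.

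The first bound on $\R^d$ is now clear if $\Lambda_J\le4$ or $\delta\ge\Lambda_J/4$. Otherwise split $\{\cE\in J\}$ into $d$ parts, with $|\xi_i|\gtrsim\Lambda_J^{1/2}$ on the $i$th. That part meets each line in direction $i$ in length $\lesssim\delta\Lambda_J^{-1/2}$. Apply Cauchy--Schwarz in $\xi_i$ and Plancherel in the other variables.
\end{proof}

\section{Bounds on energy windows}\label{sec:windows}

Until the last step of Section~\ref{sec:global} we replace the $g_n$ by \emph{regular} coefficients $h_n$. This means that either $h_n=\gamma_n$ for all $n$, or $h_n=\Psi_n(\gamma_n)$ is centered, with $\Psi_n:\R\to\mathbb C$ bounded by $2$ and $C$-Lipschitz. By symmetrization and contraction \cite[Chapters 4 and 6]{LT},
\begin{equation}\label{eq:contract}
\|\textstyle\sum h_nA_n\|_{(q)}\lesssim\|\sum\gamma_nA_n\|_{(q)}.
\end{equation}

Fix $\tau\ge\tau_0$, where $\tau_0$ is a large constant, and set
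\[
p=\log\tau,\quad\Lambda=\tau^{40},\quad L=\tau^{42},\quad\rho=\rho_d(\tau),\quad s=s_d(\tau),\quad\nu=\rho/\sqrt\tau .
\]
Let $f=\varphi(H_0/\Lambda)$, where $0\le\varphi\le1$ is smooth, equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. On $\Z^d$, $f=1$. In this section and the next, $Q\subset\Z^d$ has diameter $O(L)$, and
\[
V=\sum_{n\in Q}h_nV_n,\qquad\bV=fVf .
\]

For $|E|\le2\Lambda$ let $G=(H_0-E-i/\tau)^{-1}$. For $k\ge0$ let $\delta_k=2^k/\tau$. Let $I_k$ be the interval $[a\delta_k,(a+1)\delta_k)$, $a\in\Z$, that contains $E$, and let $J_k$ be its concentric triple. Put
\[
\Pi_k=\Pi_{J_k},\qquad P_0=\Pi_0,\qquad P_k=\Pi_k-\Pi_{k-1},\qquad\Lambda_k=\Lambda_{J_k}.
\]
Then $\sum P_k=1$ and $\|GP_k\|\le2/\delta_k$. Also $fP_k=0$ unless $k\le Cp$.

On $\Z^2$ with $|E|\le1$ set $\theta=p$, and in all other cases set $\theta=1$. Then \eqref{eq:dos} holds for every $J_k$. Let $\mu=\nu/\sqrt\theta$, which equals $1$ or $\sqrt p$. Finally let $\beta=1/(d+2)$, $\eps=\beta/20$, $l_0=\lceil\eps^{-1}\log_2p\rceil$, and for $k\le l$
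\[
\kappa_l=\begin{cases}1,&l\le l_0,\\ \sqrt p,&l>l_0,\end{cases}
\qquad e_{kl}=2^{-\beta(l-k)}+p^{-1/4}1_{l\le l_0}.
\]
We will use that
\begin{equation}\label{eq:sum}
\kappa_l^2\le2^{\eps l},\qquad\sum_{l\ge k}\kappa_l^2e_{kl}^{1/16}\lesssim2^{\eps k}.
\end{equation}

Call a coefficient vector $h$ \emph{good} if the following hold, with a suitable constant $C$, for all $|E|\le2\Lambda$ and $k\le l$:
\begin{align}
\max_{n\in Q}|h_n|&\le C\sqrt p,\label{G0}\\
\|\Pi_l\bV\Pi_l\|&\le C\kappa_l\nu\sqrt{\delta_l},\label{G1}\\
\|\Pi_k\bV G(1-\Pi_k)\bV\Pi_k\|&\le C\nu^22^{\eps k},\label{G2}\\
\max_{x\in Q}\big(\|\chi_xfGP_l\bV\Pi_k\|+\|\chi_xfG^*P_l\bV^*\Pi_k\|\big)&\le C\kappa_le_{kl}\quad\text{if }d\ge5.\label{G3}
\end{align}

\begin{proposition}\label{pr:good}
Regular coefficients are good with probability at least $\frac12$.
\end{proposition}

The main step is the following splitting.

\begin{lemma}\label{lem:split}
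Let $h=\gamma$, $\mu=1$ and $k\le l\le l_0$. Then $X=\Pi_kV\Pi_l$ is a sum $X'+X''$ of two Gaussian series in $\gamma$ with
\begin{equation}\label{eq:split}
p^{3/2}v(X')+\|X''\|_{(p)}\lesssim\nu\sqrt{\delta_l}\,e_{kl}.
\end{equation}
\end{lemma}

\begin{proof}
If $\Lambda_l\ge p^3$, then $\sigma(X)\lesssim\sqrt{\delta_l}\,p^{-3/4}$ by \eqref{eq:dos}. We take $X'=0$ and use Theorem~\ref{thm:RMT}(a). So let $\Lambda_l<p^3$.

Let $\sfk$ be the convolution kernel of $\Pi_l$, and suppose that
\begin{equation}\label{eq:k3}
\|\sfk\|_3^3\lesssim b^4,\qquad b=p^{-2}\sqrt{\delta_l}.
\end{equation}
Put $A_n=\Pi_lV_n\Pi_l$ and $\Gamma_{nm}=\tr A_nA_m$. The matrix $\Gamma$ is real and positive semidefinite, and $|\Gamma_{nm}|\lesssim\|\chi_n\Pi_l\chi_m\|_\HS^2$. Let $F$ be its spectral projection onto $(b^2,\infty)$. Define
\[
Z'=\sum((1-F)\gamma)_nA_n,\qquad Z''=\sum(F\gamma)_nA_n .
\]
Then $v(Z')^2=\|(1-F)\Gamma\|\le b^2$. Since $F\le b^{-2}\Gamma$,
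\[
\E(Z'')^2=\sum F_{nm}A_nA_m\le b^{-2}\sum\Gamma_{nm}A_nA_m .
\]
By the Schur test the last sum has norm $\lesssim\sup_n\sum_m\|\chi_n\Pi_l\chi_m\|_\HS^3\lesssim\|\sfk\|_3^3$. Hence $\sigma(Z'')\lesssim b$, and $\|Z''\|_{(p)}\lesssim\sqrt p\,b$ by Theorem~\ref{thm:RMT}(a). So $X'=\Pi_kZ'$ and $X''=\Pi_kZ''$ satisfy \eqref{eq:split}.

For $d\ge3$ we have $\|\Pi_l\|_{2\to4}^2\lesssim\delta_l^{3/4}$ and $\|\sfk\|_2^2\le p^C\delta_l$. As $\sfk=\Pi_l\sfk$,
\[
\|\sfk\|_3^3\le\|\sfk\|_2\|\sfk\|_4^2\le\|\sfk\|_2^3\|\Pi_l\|_{2\to4}^2\lesssim p^C\delta_l^{9/4}.
\]
This implies \eqref{eq:k3}, because $\delta_l\le p^C/\tau$. The only other case with $\mu=1$ is $\Z^2$ with $|E|\le1$, which is treated in Appendix~\ref{app}.
\end{proof}

\begin{lemma}\label{lem:R}
Let $k\le l\le Cp$, and let $M=\Pi_lM$ be a deterministic bounded operator. Put $m(M)^2=\big\|\Pi_k\big(\sum_{n\in Q}\|\chi_nM\|^2\chi_n\big)\Pi_k\big\|$. Then
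\[
\|\Pi_kVM\|_{(p)}\lesssim\kappa_l\big(\mu\,m(M)+\nu\sqrt{\delta_l}\,e_{kl}\|M\|\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:contract} we may take $h=\gamma$. Let $X=\Pi_kV\Pi_l$. We have
\[
\sum\Pi_kV_nMM^*V_n\Pi_k\le C\,m(M)^2,\qquad\sum M^*V_n\Pi_kV_nM\le C\theta\delta_k\|M\|^2 .
\]
Thus $\sigma(XM)\lesssim m(M)+\sqrt{\theta\delta_l}\,e_{kl}\|M\|$. Since $\E\|XM\|_\HS^2\le\tau^C\|M\|^2$, Theorem~\ref{thm:RMT}(a) gives the lemma if $\kappa_l\mu\ge\sqrt p$.

Otherwise Lemma~\ref{lem:split} applies. Note that $v(X'M)\le v(X')\|M\|$ and $\sigma(X'M)\le\sigma(XM)+\|X''\|_{(p)}\|M\|$. So the claim follows from Theorem~\ref{thm:RMT}(c), once $X'$ is reduced to dimension $\tau^C$.

On $\Z^d$ the coefficients of $X'$ and their adjoints already have ranges in a space of that dimension. On $\R^d$, $X'\ne0$ only if $\Lambda_l<p^3$. Let $F_0$ project onto the span of the functions $\Pi_k1_B$ and $\Pi_l1_B$, where $B$ runs over the cubes of a grid of side $\tau^{-3}$ that meet the support of $V$. Poincar\'e's inequality gives $\|X'-F_0X'F_0\|_{(p)}\le\tau^{-2}$. We may therefore replace $X'$ by $F_0X'F_0$, which does not increase $v$.
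\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:good}]
Condition \eqref{G0} is standard, and given it only $k,l\le Cp$ matter. On each interval $I_0$ the projections are constant, and the left sides of \eqref{G1}--\eqref{G3} are $\tau^C$-Lipschitz in $E$. The right sides are at least $\tau^{-C}$. So there are $\tau^C$ inequalities to check. By Markov's inequality it is enough to prove each one in the norm $\|\cdot\|_{(p)}$. Similarly, a maximum over $x\in Q$ costs only a constant factor in this norm.

Lemma~\ref{lem:R} with $k=l$ and $M=\Pi_l$ gives
\begin{equation}\label{eq:one}
\|\Pi_lV\Pi_l\|_{(p)}\lesssim\kappa_l\nu\sqrt{\delta_l},
\end{equation}
and hence \eqref{G1}.

Next take $M=f^2G^*P_l\chi_x$. By \eqref{eq:dos}, $\|M\|^2\lesssim\theta\delta_l^{-1}\Lambda_l^{-1/2}$. We bound $m(M)^2$ in two ways:
\[
m(M)^2\lesssim\max_n\|\chi_nM\|^2\lesssim\theta^2\Lambda_l^{-1},\qquad
m(M)^2\lesssim\theta\delta_k\|M\|_\HS^2\lesssim\theta^2\Lambda_l^{d/2}2^{k-l}.
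\]
Thus $m(M)\lesssim\theta2^{-\beta(l-k)}$. Applying Lemma~\ref{lem:R} to $V^*$ and taking adjoints, we get
\begin{equation}\label{eq:onehalf}
\Big\|\max_{x\in Q}\|\chi_xf^2GP_lV\Pi_k\|\Big\|_{(p)}\lesssim\kappa_l\nu\sqrt\theta\,e_{kl}.
\end{equation}
The same holds with $G^*$ and $V^*$, which gives \eqref{G3}.

For \eqref{G2}, let $\alpha_n=1$ in the Gaussian case and $\alpha_n=h_n^2$ in the bounded case. Write
\[
\Pi_kVf^2G(1-\Pi_k)V\Pi_k=\Pi_k\sum_n\alpha_nV_nf^2G(1-\Pi_k)V_n\Pi_k+\sum_{l>k}Z_l,
\]
where $Z_l=\Pi_k\big(Vf^2GP_lV-\sum_n\alpha_nV_nf^2GP_lV_n\big)\Pi_k$. Let $G'=(H_0-E-i\delta_k)^{-1}$. As functions of $H_0$ we have $|G(1-\Pi_k)-G'|\lesssim\Imag G'$. So the first term has norm $\lesssim\|G'\|_{1\to\infty}\lesssim\nu^2$.

If $V'$ is an independent copy of $V$, then
\[
\|Z_l\|_{(p)}\le4\|\Pi_kVM_l\|_{(p)},\qquad M_l=f^2GP_lV'\Pi_k .
\]
This is the usual decoupling. In the Gaussian case one subtracts an independent copy, uses Jensen's inequality, and rotates $(\gamma,\gamma')$ by $\pi/4$. In the bounded case $Z_l$ is a sum over $n\ne n'$. It is four times the average, over subsets $S\subset Q$, of the sum over $n\in S$, $n'\notin S$. Each such sum is distributed as a conditional expectation of $\Pi_kVM_l$.

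Now condition on $V'$ and apply Lemma~\ref{lem:R}. We bound $\|M_l\|$ by \eqref{eq:one}, and $m(M_l)\lesssim\max_{x\in Q}\|\chi_xM_l\|$ by \eqref{eq:onehalf}. The result is $\|Z_l\|_{(p)}\lesssim\kappa_l^2\nu^2e_{kl}$. Summing with \eqref{eq:sum} gives \eqref{G2}.
\end{proof}

\section{From windows to $T_j$}\label{sec:Tj}

\begin{proposition}\label{pr:local}
Let $K\ge1$. With probability at least $1-e^{-K^2/2}$, the Dyson terms of $\bV$ satisfy
\[
\|T_j(t)\|\le e^{t/\tau}\big(C\omega_K(\tau)\big)^j\qquad\text{for all }t>0,\ j\ge1.
\]
\end{proposition}

In the next three lemmas $h$ is a fixed good vector and $|E|\le2\Lambda$. Define
\[
\|u\|_-=\sup_k2^{-\eps k}\delta_k^{-1/2}\|P_ku\|,\qquad
\|u\|_+=\sum_k2^{\eps k}\delta_k^{-1/2}\|P_ku\|,
\]
\[
[u]=\|u\|_-+\rho^{-1}\sum_{k\le l}2^{\eps k}\delta_k^{-1/2}\big(\|P_k\bV GP_lu\|+\|P_k\bV^*G^*P_lu\|\big).
\]
Note that $\|u\|_-\le\|u\|_+$ and $|\langle u',Gu\rangle|\le2\|u'\|_-\|u\|_+$.

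\begin{lemma}\label{lem:words}
For $j\ge1$, $|\langle u',G(\bV G)^ju\rangle|\le(C\rho)^j[u'][u]$.
\end{lemma}

\begin{proof}
Write $\bV G=\sfL+\sfU$, where $\sfL=\sum_{l\le k}P_k\bV GP_l$ and $\sfU=\sum_{l>k}P_k\bV GP_l$. By \eqref{G1},
\[
(\delta_k\delta_l)^{-1/2}\|P_k\bV P_l\|\lesssim\rho\,2^{\eps\max(k,l)-\min(k,l)/2}.
\]
Summing over $k$ and $l$ gives
\begin{equation}\label{eq:LU1}
\|\sfL u\|_-\lesssim\rho\|u\|_-,\qquad\|\sfU u\|_+\lesssim\rho\|u\|_+ .
\end{equation}
Next,
\[
\sfU\sfL=\sum_{k,m}P_k\bV G\Big(\sum_{l>k,\ l\ge m}P_l\Big)\bV P_m\,GP_m .
\]
With $r=\max(k,m)$, the inner sum is $1-\Pi_r$ or $1-\Pi_r+P_r$. By \eqref{G1} and \eqref{G2}, the operator in front of $GP_m$ has norm $\lesssim\nu^22^{\eps r}$. Therefore
\begin{equation}\label{eq:LU2}
\|\sfU\sfL u\|_+\lesssim\rho^2\sum_{k,m}2^{(2\eps-1/2)(k+m)}\|u\|_-\lesssim\rho^2\|u\|_- .
\end{equation}
The definition of $[\,\cdot\,]$ gives
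\begin{equation}\label{eq:LU3}
\|\sfU u\|_+\le\rho[u],\qquad|\langle u',G\sfL y\rangle|\le2\rho[u']\,\|y\|_- .
\end{equation}

We claim that every word $w$ of length $j\ge0$ in $\sfL,\sfU$ satisfies $\|wu\|_-\le(C\rho)^j[u]$, and that $\|wu\|_+\le(C\rho)^j[u]$ if $w$ begins with $\sfU$. This follows by induction on $j$. Use \eqref{eq:LU1} if $w$ begins with $\sfL$ or $\sfU\sfU$, use \eqref{eq:LU2} if it begins with $\sfU\sfL$, and use \eqref{eq:LU3} if $w=\sfU$.

Now expand $(\bV G)^j$ into $2^j$ words. For words beginning with $\sfU$, use $|\langle u',Gwu\rangle|\le2\|u'\|_-\|wu\|_+$. For the others use the second bound in \eqref{eq:LU3}.
\end{proof}

We apply this to two kinds of vectors: initial data, and vectors produced by a perturbation of the potential.

\begin{lemma}\label{lem:data}
$\int_{|E|\le2\Lambda}[u]^2\,dE\lesssim\|u\|^2$.
\end{lemma}

\begin{proof}
For every fixed $y$,
\begin{equation}\label{eq:avg}
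\int_\R\|\Pi_k(E)y\|^2dE=3\delta_k\|y\|^2 .
\end{equation}
This handles $\|u\|_-$. For the rest it suffices to show that
\begin{equation}\label{eq:Nkl}
\int_{|E|\le2\Lambda}\|P_k\bV GP_lu\|^2dE\lesssim\nu^2\kappa_l^2\,2^{k-l}\|u\|^2\qquad(k\le l),
\end{equation}
together with the identical bound for $\bV^*G^*$. Indeed, Minkowski's inequality then leaves the convergent sum $\sum_{k\le l}2^{\eps(k+l)-l/2}$.

For $k=l$, \eqref{eq:Nkl} follows from \eqref{G1} and \eqref{eq:avg}. For $k<l$, let $E$ range over one interval $I=I_{l-1}$, with center $E_I$. On $I$ the projections $P_l$ and $\Pi_l$ are constant. Expanding the resolvent about $E_I$,
\[
GP_lu=\sum_{r\ge0}\Big(\frac{2(E-E_I)}{\delta_{l-1}}\Big)^ru_r,\qquad u_r=P_lu_r,\qquad\|u_r\|\lesssim3^{-r}\delta_l^{-1}\|P_lu\|,
\]
where the $u_r$ do not depend on $E$ and the scalar factors have modulus at most $1$. By \eqref{eq:avg} and \eqref{G1},
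\[
\int_I\|P_k\bV u_r\|^2dE\le3\delta_k\|\Pi_l\bV u_r\|^2\lesssim9^{-r}\nu^2\kappa_l^22^{k-l}\|P_lu\|^2 .
\]
Sum the square roots over $r$. Then sum over $I$, using that the corresponding intervals $J_l$ have bounded overlap.
\end{proof}

\begin{lemma}\label{lem:W}
Let $W=\sum_{n\in Q}w_nV_n$ with $\|w\|_{\ell^2}\lesssim K$, and let $Y=|W|^{1/2}f$. Then
\[
\|YGY^*\|\lesssim Ks,\qquad[Y^*y]\lesssim\sqrt{Ks}\,\|y\|,\qquad
\int_\R\big(\|YGu\|^2+\|YG^*u\|^2\big)dE\lesssim Ks\|u\|^2 .
\]
\end{lemma}

\begin{proof}
By Cauchy--Schwarz,
\begin{equation}\label{eq:Y}
\|Yu\|^2\lesssim K\Big(\sum_{n\in Q}\|\chi_nfu\|^4\Big)^{1/2}\lesssim K\|u\|_4^2 .
\end{equation}
So Lemma~\ref{lem:free} gives the first bound, for every real $E$. It also gives $\|Y\Pi_k\|^2\lesssim Ks\delta_k$, and hence $\|Y^*y\|_-\lesssim\sqrt{Ks}\|y\|$. The second bound follows once we show that
\begin{equation}\label{eq:Yend}
\sum_{l\ge k}\|YGP_l\bV\Pi_k\|\lesssim\nu\sqrt{Ks}\,2^{\eps k},
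\end{equation}
the proof for $G^*$ and $\bV^*$ being the same. By \eqref{G1}, the $l$th term is $\lesssim\nu\kappa_l\delta_l^{-1/2}\|Y\Pi_l\|$.

For $d\le3$ we have $\|Y\Pi_l\|^2\lesssim Ks\delta_l2^{-l/4}$, and \eqref{eq:Yend} follows. For $d=4$ we have $\|Y\Pi_l\|^2\lesssim Kp^{3/2}\delta_l$. There are $O(p)$ terms and $\kappa_l\le\sqrt p$, so the sum is $\lesssim\sqrt K\,p^{9/4}\le\sqrt{Ks}$.

For $d\ge5$, take a unit vector $u$ and let $b_n=\|\chi_nfGP_l\bV\Pi_ku\|$ for $n\in Q$. Lemma~\ref{lem:free} and \eqref{G1} give $\|b\|_{\ell^{15/4}}\lesssim\kappa_l$, and \eqref{G3} gives $\|b\|_{\ell^\infty}\lesssim\kappa_le_{kl}$. Hence $\|b\|_{\ell^4}\lesssim\kappa_le_{kl}^{1/16}$, and \eqref{eq:Yend} follows from \eqref{eq:Y} and \eqref{eq:sum}.

For the third bound, by Plancherel and symmetry it suffices to bound the map $B:u\mapsto e^{-t/\tau}Ye^{-itH_0}u$ into $L^2((0,\infty);L^2)$. The kernel of $BB^*$ is $e^{-(t+t')/\tau}Ye^{-i(t-t')H_0}Y^*$. The scalar kernel
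\[
e^{-|t-t'|/\tau}-e^{-(t+t')/\tau}=\frac2\tau\int_0^{\min(t,t')}e^{-(t-r)/\tau}e^{-(t'-r)/\tau}dr
\]
is positive semidefinite. So $BB^*$ is dominated by convolution with $e^{-|t|/\tau}Ye^{-itH_0}Y^*$. The norm of this convolution is $2\sup_E\|Y(\Imag G)Y^*\|\lesssim Ks$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:local}]
By Proposition~\ref{pr:good} and Gaussian isoperimetry, with probability at least $1-e^{-K^2/2}$ the vector $\gamma$ is within distance $K$ of one that produces good coefficients. On this event $h=h^\flat+w$, with $h^\flat$ good and $\|w\|_{\ell^2}\lesssim K$. Accordingly $\bV=\bV^\flat+Y^*SY$, with $\|S\|\le1$.

The Laplace transform of $e^{-itH_0}T_j(t)$ at $1/\tau-iE$ is $(-i)^{j+1}G(\bV G)^j$. So for unit vectors $u,u'$,
\[
e^{-t/\tau}|\langle u',e^{-itH_0}T_j(t)u\rangle|\le\int_\R|\langle u',G(\bV G)^ju\rangle|\,dE .
\]
For $|E|>2\Lambda$ the integrand is at most $\|V\|^j(2/|E|)^{j+1}$, and $\|V\|\lesssim\sqrt p+K\lesssim\omega_K(\tau)$.

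For $|E|\le2\Lambda$ expand the integrand into $2^j$ terms, and put $B_a=G(\bV^\flat G)^a$. The term $\langle u',B_ju\rangle$ has integral at most $(C\rho)^j$, by Lemmas~\ref{lem:words} and~\ref{lem:data}. Every other term has the form
\[
\big\langle YB_{a_0}^*u',\ S\,(YB_{a_1}Y^*)\,S\cdots S\,YB_{a_i}u\big\rangle,\qquad i\ge1,\quad a_0+\dots+a_i=j-i .
\]
Lemmas~\ref{lem:words}--\ref{lem:W} show that, for all $a\ge0$,
\[
\|YB_aY^*\|\lesssim(C\rho)^aKs,\qquad
\int_{|E|\le2\Lambda}\big(\|YB_au\|^2+\|YB_a^*u'\|^2\big)dE\lesssim(C\rho)^{2a}Ks .
\]
By Cauchy--Schwarz the term has integral at most $(C\rho)^{j-i}(CKs)^i$. Summing the terms proves the proposition.
\end{proof}

\section{From cubes to the full potential}\label{sec:global}

Now $V=\sum_{|n|\le R}h_nV_n$. The next lemma holds with any bounded operator in place of $V$.

\begin{lemma}\label{lem:complex}
Let $U_z(t)=e^{-it(H_0+zV)}$ for $z\in\mathbb C$.
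\begin{enumerate}
\item[(i)] If $\|T_j(t)\|\le Ab^j$ for all $j\ge1$ and $t\le\tau$, then $\|U_z(t)\|\le1+A$ for $t\le\tau$ and $|z|\le1/(2b)$.
\item[(ii)] If $\|U_z(t)\|\le A$ for all $t\le\tau$ and $|z|\le1/b$, then $\|T_j(t)\|\le(Ab)^j$ for $t\le j\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), sum the Dyson series. For (ii), note that $\|U_z(t)\|=\|U_z(t/j)^j\|\le A^j$, and apply Cauchy's estimate to the $j$th Taylor coefficient in $z$.
\end{proof}

\begin{proposition}\label{pr:global}
Let $\tau\ge\tau_0$ and $K\ge\max(1,\sqrt{\log R})$. With probability at least $1-CR^de^{-K^2/2}$, we have $\|U_z(t)\|\le C$ for all $0\le t\le\tau$ and $|z|\le c/\omega_K(\tau)$.
\end{proposition}

\begin{proof}
We may assume that $\max|h_n|\lesssim K$, so that $|z|\max|h_n|\lesssim1$.

\emph{Step 1: gluing.} Take real functions $\phi_a$ with $\sum_a\phi_a^2=1$, supported in boundedly overlapping cubes of side $O(L)$, such that $\sum_a|\phi_a(x)-\phi_a(y)|^2\lesssim|x-y|^2/L^2$. Let $V^a$ be the sum of those terms of $V$ whose supports meet that of $\phi_a$. At most $CR^d$ of the $V^a$ are nonzero. By Proposition~\ref{pr:local} and Lemma~\ref{lem:complex}(i), with the stated probability all the propagators of $H_0+zfV^af$ are bounded by $4$ on $[0,\tau]$.

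Replace $H_0$ by $\tilde H_0=H_0\varphi(H_0/2\Lambda)$. This changes the generators only on the invariant subspace $\{H_0>\Lambda\}$, where the evolution is unitary, so it does not change the norms of the propagators. Both $\tilde H_0$ and $f$ are convolutions whose kernels have first absolute moment $O(\Lambda)$. The isometry $\Phi u=(\phi_au)_a$ satisfies $\Phi V=(\bigoplus V^a)\Phi$. Hence
\[
\Big\|\Phi(\tilde H_0+zfVf)-\bigoplus_a(\tilde H_0+zfV^af)\,\Phi\Big\|\lesssim\Lambda/L=\tau^{-2}.
\]
Let $A'=\sup_{t\le\tau}\|e^{-it(H_0+zfVf)}\|$, which is finite. Duhamel's formula gives $A'\le4+C\tau^{-1}A'$, so $A'\le5$. This finishes the proof on $\Z^d$.

\emph{Step 2: high frequencies on $\R^d$.} Let $\delta=\tau^3$, and consider the intervals $J=[a\delta,(a+2)\delta)$ with $a\in\mathbb N$ and $a\delta\ge\Lambda/4$. By \eqref{eq:dos}, \eqref{eq:contract} and Theorem~\ref{thm:RMT}(a),
\[
\|\Pi_JV\Pi_J\|\lesssim\big(K+\sqrt{\log\Lambda_J}\big)\,\delta^{1/2}\Lambda_J^{-1/4}\lesssim K\tau^{-3},
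\]
except with probability $e^{-K^2}\Lambda_J^{-2}$. So we may assume this for all such $J$.

Let $\psi$ be a Schwartz function with integral $1$ and Fourier support in $(-1,1)$, and let $\psi_\delta=\delta\psi(\delta\,\cdot)$. In $T_1(t)=\int1_{[0,t]}(r)V(r)\,dr$, replacing $1_{[0,t]}$ by $1_{[0,t]}*\psi_\delta$ costs $O(K/\delta)$ in norm. The resulting operator is block tridiagonal with respect to the spectral intervals $[a\delta,(a+1)\delta)$. Multiplying it on either side by $1-f$ leaves only blocks covered by the previous display. Therefore
\[
S(t)=T_1(t)-fT_1(t)f\qquad\text{satisfies}\qquad\sup_{t\le\tau}\|S(t)\|\lesssim K\tau^{-2}.
\]
Let $\mathcal U(t,r)$ and $\mathcal U'(t,r)$ be the interaction-picture propagators for $zV$ and $zfVf$. Then
\[
\mathcal U(t,0)-\mathcal U'(t,0)=-iz\int_0^t\mathcal U'(t,r)\,\dot S(r)\,\mathcal U(r,0)\,dr .
\]
Integrate by parts, and put $A=\sup_{t\le\tau}\|U_z(t)\|$. The right side has norm $\lesssim|z|K\tau^{-2}(1+\tau|z|\|V\|)AA'\lesssim\tau^{-1}A$. Hence $A\le6$.
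\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let the coefficients be regular. Apply Proposition~\ref{pr:global} for all dyadic $\tau\ge\tau_0$, with $K$ replaced by $K_\tau=C_1(K+\sqrt{\log\tau})$. For large $C_1$ the failure probabilities sum to at most $\frac12e^{-K^2}$. Moreover $\omega_{K_\tau}(\tau)\lesssim\omega_K(\tau)$. Lemma~\ref{lem:complex}(ii), with $t/j\le\tau<2t/j$, gives the required bound when $t/j\ge\tau_0$. For $t/j<\tau_0$ we use
\begin{equation}\label{eq:trivial}
\|T_j(t)\|\le(t\|V\|)^j/j!\le(e\|V\|t/j)^j
\end{equation}
and $\Prob(\|V\|>CK)\le\frac12e^{-K^2}$. This proves the theorem for regular coefficients, and in particular for Gaussian ones.

Now let $|g_n|\le1$. Given $g$, choose the $h_n$ independently on the circle $|h|=2$, according to harmonic measure from $g_n$. Then $\E[h_n^m\mid g]=g_n^m$ for all $m\ge0$. Since $T_j$ is a polynomial in the coefficients,
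\[
T_j^g(t)=\E[T_j^h(t)\mid g].
\]
The $h_n$ are independent and centered. Their densities with respect to the uniform measure on the circle lie in $[\frac13,3]$. By the quantile transform they are Lipschitz functions of standard Gaussians, so they are regular.

Let $\mathcal K$ be the least $K'\ge\sqrt{\log R}$ for which the bounds in \eqref{eq:main} hold for $h$. We have shown that $\Prob(\mathcal K>K')\le e^{-K'^2}$, so $\E e^{\mathcal K^2/2}\le2\sqrt R$. By Markov's inequality, with probability at least $1-e^{-K^2}$ we have $\E[e^{\mathcal K^2/2}\mid g]\le2e^{3K^2/2}$. On this event $\E[\mathcal K^j\mid g]^{1/j}\lesssim K+\sqrt j$ for all $j$, and so
\[
\|T_j^g(t)\|\le\big(C\omega_{K+\sqrt j}(t/j)\big)^j .
\]
The coefficient of $K$ in $\omega_K(x)$ is $O(\sqrt x)$. Hence $\omega_{K+\sqrt j}(t/j)\lesssim\omega_K(\tau)$ whenever $t\le\tau$ and $\tau\ge2$. Applying Lemma~\ref{lem:complex}(i) and then (ii), we get $\|T_j^g(t)\|\le(C\omega_K(\tau))^j$ for $t\le j\tau$. Take $\tau=t/j$ if $t/j\ge2$, and use \eqref{eq:trivial} otherwise.
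\end{proof}

\section{Lower bounds}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The median, the mean and the $L^2$ norm of $\|T_1(t)\|$ are comparable, since $T_1(t)$ is Gaussian \cite[Chapter 3]{LT}. For $d=2$ we have $\omega_K(t)\lesssim Ks_2(t)$ in the stated range. So it suffices to produce the term $\sqrt t$ and the term $Ks_d(t)$.

\emph{The term $\sqrt t$.} Let $\xi_*=(\frac1{10},0,\dots,0)$, and let $J$ have center $\cE(\xi_*)$ and length $1/(2t)$. Then $\|\Pi_J(V(r)-V)\Pi_J\|\le\frac r{2t}\|\Pi_JV\Pi_J\|$, so
\[
\|T_1(t)\|\ge\tfrac t2\|\Pi_JV\Pi_J\| .
\]
Let $u$ be a unit vector whose Fourier transform is a nonnegative radial bump of radius $c/t$ about $\xi_*$. Then $\Pi_Ju=u$, and $e^{-i\xi_*\cdot x}u(x)\gtrsim t^{-d/2}$ for $|x|\le2t$. Since $V_0\ge0$, we get $|\widehat{V_nu}(\xi)|\gtrsim t^{-d/2}$ for $|n|\le t$ and $|\xi-\xi_*|\le\frac1{10}$. The set of such $\xi$ with $\cE(\xi)\in J$ has measure $\gtrsim1/t$. Thus $\E\|\Pi_JVu\|^2=\sum_n\|\Pi_JV_nu\|^2\gtrsim1/t$, and $\E\|T_1(t)\|^2\gtrsim t$.

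\emph{The term $Ks_d(t)$.} Let $r=t$ for $d\le3$ and $r=1$ for $d\ge4$, so that $s_d(t)=r^{1-d/4}$. Let $u$ be a unit vector whose Fourier transform is a nonnegative radial bump of radius $c/\sqrt r$ about $0$. For $a\in\Z^d$ with $|a|\le R/2$, let $u_a=u(\cdot-a)$. Then
\[
\langle u_a,T_1(t)u_a\rangle=\sum_ng_nw_n^a,\qquad w_n^a=\int_0^t\big\|V_n^{1/2}e^{-it'H_0}u_a\big\|^2dt' .
\]
Restricting the integral to $t'\le r$ gives $w_n^a\gtrsim r^{1-d/2}$ for $|n-a|\le\sqrt r$. So the variance is $\gtrsim s_d(t)^2$, and $\Prob(\|T_1(t)\|\ge cKs_d(t))\ge e^{-K^2}$.

For $|n-a|\ge C_1t$, one integration by parts gives $w_n^a\lesssim C_1^{-2}r^{1-d/2}$. For large $C_1$ it follows that $\|w^a-w^{a'}\|_{\ell^2}\gtrsim s_d(t)$ whenever $|a-a'|\ge2C_1t$. There are at least $\sqrt R$ points $a$ with this separation. Sudakov's inequality \cite[Theorem 3.18]{LT} now gives $\E\|T_1(t)\|\gtrsim\sqrt{\log R}\,s_d(t)$.
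\end{proof}

\section{Spectral and dynamical consequences}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
We have $\|T_j(t)\|\le(C\omega_K(t))^j$. If $C\lambda\omega_K(t)\le\frac12$, sum the series. Otherwise use that the difference of the propagators has norm at most $2$. Negative times follow by taking adjoints. By Fourier inversion, the second difference has norm $\lesssim\lambda\int|\hat\phi(x)|\,\omega_K(|x|/\delta)\,dx\le C_\phi\lambda\omega_K(1/\delta)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trunc}]
By Duhamel's formula the remainder equals
\[
(-i\lambda)^{M+1}\int_0^te^{-i(t-r)H}Ve^{-irH_0}T_M(r)\,dr .
\]
By Theorem~\ref{thm:main} there is a random variable $\mathcal K$, with $\|\mathcal K\|_{(q)}\lesssim\sqrt{q+\log R}$ for all $q\ge2$, such that $\|T_M(r)\|\le(C\omega_{\mathcal K}(t/M))^M$ for $r\le t$. Suppose that $C_1(\lambda^2t+\log R)\le M\le c_1K_\lambda^2$. Then $\lambda\omega_{\mathcal K}(t/M)\lesssim C_1^{-1/2}+\mathcal K/K_\lambda$, and so
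\[
\big\|\lambda^M\sup_{r\le t}\|T_M(r)\|\big\|_{(4)}\le\big(C(C_1^{-1/2}+c_1^{1/2})\big)^M\le e^{-2M}
\]
for large $C_1$ and small $c_1$. Also $\lambda t\|V\|_{(4)}\lesssim M^{3/2}/\lambda$, which is at most $e^M$ because $M\ge C_1\log(1/\lambda)$. Cauchy--Schwarz completes the proof.
\end{proof}

\appendix
\section{Energies near the van Hove singularity}\label{app}

We prove Lemma~\ref{lem:split} on $\Z^2$ for $|E|\le1$. Here $\nu=\sqrt p$. Write $\eta=1/\tau$ and $\delta=\delta_l\le2\eta p^{1/\eps}$, and put $\Delta=\eta p^{1/\eps+100}$.

Let $y_1,y_2\in[0,\frac\pi2]$ be the distances of $\frac12(\xi_1+\xi_2)$ and $\frac12(\xi_1-\xi_2)$ from $\frac\pi2+\pi\Z$. The map $\xi\mapsto y$ is piecewise affine with boundedly many pieces, and
\[
|\cE(\xi)|=4\sin y_1\sin y_2 .
\]
Let $S=\{\cE\in J_l\}$.

\subsection*{Case 1: $|E|\ge\Delta$}
We verify \eqref{eq:k3} by the standard $L^4$ argument for convex curves, as in \cite{SSW}. Split $S$ into $O(p)$ pieces $S'$. On each piece $\xi\mapsto y$ is affine and, after exchanging indices, $y_2\le y_1\in[A,2A]$. Then $y_2=\phi(y_1)+O(\delta/A)$ on $S'$, where
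\[
\phi(y_1)=\arcsin\frac{|E|}{4\sin y_1},\qquad\phi''\gtrsim|E|/A^3 .
\]
In particular $|S'|\lesssim\delta$.

Let $0<\alpha<1$. If the first $y$-coordinate of a shift $\zeta$ has modulus at least $\alpha A$, convexity gives $|S'\cap(S'+\zeta)|\lesssim\delta^2/(\alpha|E|)$. The pairs of points of $S'$ whose first coordinates differ by less than $\alpha A$ have measure $O(\alpha\delta^2)$. With $\alpha=(\delta/|E|)^{1/2}$ we get
\[
\int|S'\cap(S'+\zeta)|^2d\zeta\lesssim\frac{\delta^4}{\alpha|E|}+\alpha\delta^3\lesssim\delta^3p^{-50}.
\]
By Plancherel and the triangle inequality, $\|\sfk\|_4^2\lesssim\delta^{3/2}p^{-23}$. Since $\|\sfk\|_2^2\lesssim p\delta$, we obtain $\|\sfk\|_3^3\lesssim\delta^2p^{-22}$, which implies \eqref{eq:k3}.

\subsection*{Case 2: $|E|<\Delta$}
Now $y_1y_2\lesssim\Delta$ on $S$. Let $r=p^{10}\Delta/\eta$. For $i\ge1$ let $S_i$ be the part of $S$ where $y_1\ge y_2$ and $r^i\le y_1/\sqrt\Delta<r^{i+1}$. Define $S_{-i}$ by exchanging $y_1$ and $y_2$, and let $S_0$ be the rest of $S$. There are $O(p)$ nonempty sets, and
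\[
S_i\subset\{y_1\le Cr^{1+i}\sqrt\Delta,\ y_2\le Cr^{1-i}\sqrt\Delta\}.
\]
Let $\Theta_i$ be the Fourier projection onto $S_i$. Put
\[
X''=\sum_{|i-i'|\le2}\Theta_iX\Theta_{i'},\qquad X'=X-X'' .
\]
The containment above gives $|S_i\cap(S_{i'}+\zeta)|\lesssim r^{2-|i-i'|}\Delta$. Computing the Hilbert--Schmidt norm of $X'$ in Fourier space, we find
\[
v(X')^2\lesssim\sup_\zeta\sum_{|i-i'|\ge3}|S_i\cap(S_{i'}+\zeta)|\lesssim p^2\Delta/r=\eta p^{-8}.
\]

Since $\|X''\|\le5\max_{|i-i'|\le2}\|\Theta_iX\Theta_{i'}\|$, it remains to prove that for $|i-i'|\le2$
\begin{equation}\label{eq:band}
\|\Theta_iX\Theta_{i'}\|_{(p)}\lesssim\sqrt{\delta_l}\,\log p+\sqrt p\,(\delta_k\delta_l)^{1/4}.
\end{equation}
Indeed, the right side is $\lesssim\sqrt{p\delta_l}\,e_{kl}$.

The set $S_i\cup S_{i'}$ lies in $\{y_1\le A,\ y_2\le B\}$ for some $A,B\le2$ with $\eta\le AB\le\eta p^C$. Fix a real Schwartz function $\phi$ with $\phi(0)=1=\max|\phi|$ and Fourier support in $[-1,1]$. Put
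\[
\vartheta(n)=\phi\big(\eta(n_1+n_2)/B\big)\,\phi\big(\eta(n_1-n_2)/A\big),\qquad\vartheta_x=\vartheta(\cdot-x).
\]
Both $\|\vartheta\|_2^2$ and $\|\vartheta\|_4^4$ are comparable to $AB/\eta^2$. Multiplication by $\vartheta_x$ shifts $y_1$ by at most $\eta/B\le A$ and $y_2$ by at most $\eta/A\le B$. On the set in question this changes $\cE$ by $O(\eta)$.

For $m\in\{k,l\}$ let $\tilde\Pi_m$ be the Fourier projection onto
\[
\{|\cE-E|\le C\delta_m,\ y_1\le2A,\ y_2\le2B\}.
\]
This set has measure $\lesssim\delta_m\log(2+AB/\delta_m)\lesssim\delta_m\log p$. If $u'=\Theta_i\Pi_ku'$ and $u=\Theta_{i'}u$, then $\vartheta_xu'$ and $\vartheta_xu$ lie in the ranges of $\tilde\Pi_k$ and $\tilde\Pi_l$. Hence
\[
\langle u',Vu\rangle=\|\vartheta\|_4^{-4}\sum_{x\in\Z^2}\langle\vartheta_xu',X_x\,\vartheta_xu\rangle,\qquad X_x=\tilde\Pi_k\vartheta_x^2V\tilde\Pi_l .
\]
By Cauchy--Schwarz, $\|\Theta_iX\Theta_{i'}\|\lesssim\sup_x\|X_x\|$.

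We have $\sigma(X_x)^2\lesssim\delta_l\log p$ and $\E\|X_x\|_\HS^2\le p^C\eta$. So Theorem~\ref{thm:RMT}(a) with $q=2$ gives $\E\|X_x\|\lesssim\sqrt{\delta_l}\log p$. By Lemma~\ref{lem:free},
\[
\sigma_*(X_x)\le\|\tilde\Pi_k\|_{2\to4}\|\tilde\Pi_l\|_{2\to4}\lesssim(\delta_k\delta_l)^{1/4}.
\]
Theorem~\ref{thm:RMT}(b) therefore bounds $\|X_x\|_{(p)}$ by the right side of \eqref{eq:band}. The maximum over the $\tau^C$ points $x$ within distance $\tau^2$ of $Q$ costs a constant factor. For all other $x$, the decay of $\vartheta$ gives $\|X_x\|\le\tau^{-1}\max|\gamma_n|$. This proves \eqref{eq:band} and completes the proof of Lemma~\ref{lem:split}. \qed

\end{document}
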